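# An enumerative face of Ocneanu graphs: OPE coefficients as Gromov–Witten invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** A formula of Petkova and Zuber equates the squared moduli of the relative OPE coefficients of a rational conformal field theory with the structure constants of the algebra dual to its Ocneanu graph algebra. We evaluate these numbers, for fields of any spin, in all theories defined by an irreducible conformal embedding into $\widehat{sl}(D)_1$. These include the exceptional series $\widehat{sl}(n)_{n\pm2}$ for every $n$, as well as $\widehat{so}(10)_4$ and $(\widehat E_6)_6$. Each number is a product of two Gromov–Witten invariants of a Hermitian symmetric space and an explicit factor built from Kac labels. This extends to all cominuscule varieties the relation between the Verlinde algebra and the quantum cohomology of Grassmannians. It also gives a uniform proof of the strange duality of Chaput, Manivel and Perrin.

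## 1. Introduction

Petkova and Zuber showed in [1] that the defect lines of a rational conformal field theory carry information on its operator product expansion (OPE). Let $d_{IJ}{}^K$ be the OPE coefficients of the bulk fields, relative to those of the diagonal theory, and let $\Psi^I_x$ be the eigenvectors of the Ocneanu graph. Then

$$|d_{IJ}{}^K|^2=\widetilde M_{IJ}{}^K:=\sum_x\frac{\Psi_x^I\,\Psi_x^J\,\Psi_x^{K*}}{\Psi_x^{1}}\,,\tag{1.1}$$

where the left side is summed over the chiral coupling labels. In [1] this is evaluated for the $\widehat{sl}(2)$ theories, whose OPE coefficients were known from [2].

In higher rank, (1.1) relates two quantities which are both hard to compute. For conformal embeddings, a factorisation into chiral constants $M$ was proposed in [3], together with a linear system for them. That system is in general underdetermined.

The general framework has since been settled. All OPE coefficients can be expressed through a Frobenius algebra [4], and (1.1) describes the classifying algebra of defects [5], or a convolution algebra [6]. To extract numbers one still needs the Frobenius algebra or the graph explicitly, and this has been carried out in low rank, see e.g. [7]. Recent work presents the categories of the $\widehat{sl}(n)$ series by generators and relations [8] and describes the defects of conformal embeddings [9]. We know of no evaluation of (1.1) along these series.

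We shall solve this problem for the conformal embeddings $\hat{\mathfrak k}'\subset\widehat{sl}(D)_1$ in which $\mathfrak k'$ acts irreducibly on $\mathbb C^D$. By the symmetric space theorem [10], they correspond to the irreducible compact Hermitian symmetric spaces $X$ of complex dimension $D$, also called cominuscule varieties:

| $\hat{\mathfrak k}'$ | $D$ | $X$ |
|---|---|---|
| $\widehat{sl}(a)_b\oplus\widehat{sl}(b)_a$ | $ab$ | Grassmannian $Gr(a,a+b)$ |
| $\widehat{so}(D)_2$ | $D$ | quadric |
| $\widehat{sl}(n)_{n+2}$ | $n(n+1)/2$ | Lagrangian Grassmannian $LG(n,2n)$ |
| $\widehat{sl}(n)_{n-2}$ | $n(n-1)/2$ | orthogonal Grassmannian $OG(n,2n)$ |
| $\widehat{so}(10)_4$ | $16$ | Cayley plane |
| $(\widehat E_6)_6$ | $27$ | Freudenthal variety |

The chiral sectors $\lambda$ will be labelled by the monomials $\sigma_\lambda=q^p\sigma_u$ of the quantum cohomology ring $QH^*(X)[q^{-1}]$, where $\sigma_u$ is a Schubert class. In the product $\sigma_\lambda*\sigma_\mu=\sum_\nu c_{\lambda\mu}{}^\nu\sigma_\nu$, the integers $c$ are the three-point Gromov–Witten invariants. They count rational curves meeting three Schubert varieties. Our result is the following.

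*In every theory of the table, and for any three bulk primary fields,*

$$\boxed{\;\big|d_{(\lambda,\bar\lambda)(\mu,\bar\mu)}{}^{(\nu,\bar\nu)}\big|^2=M_{\lambda\mu}{}^\nu\,M_{\bar\lambda\bar\mu}{}^{\bar\nu},\qquad M_{\lambda\mu}{}^\nu=\sqrt{\frac{y_\nu}{y_\lambda\,y_\mu}}\;c_{\lambda\mu}{}^\nu\;}\tag{1.2}$$

*where the positive rational numbers $y_\lambda$ are given by (2.6).*

The first equality is the factorisation of [3], and the second is the new statement. For Grassmannians it amounts, through level-rank duality, to the identification of the Verlinde algebra with quantum cohomology due to Gepner, Witten and Agnihotri [11]. The numbers $y_\lambda$ were met by Chaput, Manivel and Perrin in a symmetry of $QH^*(X)$, which they proved case by case, with a computer for the Freudenthal variety [12]. Here that symmetry is charge conjugation.

Section 2 collects notations and section 3 introduces the algebra of the constants $M$. In section 4 we compare norms of certain conformal blocks, using unitarity in place of explicit fusing matrices. This determines the matrix $M$ of the generating field in section 5, and the whole algebra in section 6. The appendix spells out the exceptional theories.

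## 2. Notations

We need three kinds of data.

• *Root data.* Let $\mathfrak g$ be a simple Lie algebra of rank $r\ge2$, with Weyl group $W$, coroot lattice $Q^\vee$, Weyl vector $\rho$ and dual Coxeter number $h$. The highest root is normalised by $(\theta,\theta)=2$. We add $\alpha_0=-\theta$ to the simple roots, put $\kappa_i=2/(\alpha_i,\alpha_i)$, and define the Kac labels by $\sum_{i=0}^r a_i\alpha_i=0$, $a_0=1$.

Fix a simple root $\gamma$ of $\mathfrak g$ with label 1. Its fundamental coweight $\varpi$ grades $\mathfrak g=\mathfrak p\oplus\mathfrak k\oplus\mathfrak p^*$ in degrees $-1,0,1$. Here $\mathfrak k=\mathfrak k'\oplus\mathbb C$, $\dim\mathfrak p=D$ and $\rho_{\mathfrak k}=\rho-h\varpi/2$. The associated flag variety is $X$.

Let $\mathcal E$ be the set of weights

$$\lambda=\tau\rho-h\eta-\rho\qquad(\tau\in W,\ \eta\in Q^\vee)$$

such that $0<(\lambda+\rho,\alpha)<h$ for all positive roots $\alpha$ of $\mathfrak k$. It labels the alcoves of $\mathfrak g$ contained in the fundamental alcove of $\mathfrak k$.

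The latter is a fundamental domain of the affine Weyl group of $\mathfrak k$. Hence $\mathcal E$ is in bijection with the pairs $(u,p)$, where $u=W_{\mathfrak k}\tau$ is a coset and $p=(\eta,\varpi)\in\mathbb Z$. The *charge* of $\lambda$ is $|\lambda|=-(\lambda,\varpi)=|u|+ph$, where $|u|$ is the minimal length in the coset. Labels with $p=0$ are called *classical* and written $u,v,w$. Among them are $0$ and $\square=-\gamma$, the highest weight of $\mathfrak p$.

The alcove adjacent to $\lambda$ across its wall of type $i$ has weight $\lambda s_i=\lambda-\tau\alpha_i$. Put

$$\epsilon_i(\lambda)=(\tau\alpha_i,\varpi)\in\{0,\pm1\},\qquad\text{so that}\qquad\sum_{i=0}^r a_i\,\epsilon_i(\lambda)=0 .\tag{2.1}$$

Then $\lambda s_i\in\mathcal E$ exactly when $\epsilon_i(\lambda)\ne0$. If $\epsilon_i(\lambda)=1$ we draw an *edge of colour $i$* from $\lambda$ to $\lambda s_i$. An edge raises the charge by one. It raises $p$ by one if $i=0$, and preserves $p$ otherwise. The resulting graph is connected, since the alcove of $\mathfrak k$ is convex.

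• *Spectral data.* Let $F$ be the Neveu–Schwarz Fock space of $D$ complex fermions

$$\psi(x,z)=\sum_{n\in\mathbb Z}\psi[x\zeta^n]\,z^{-n},\qquad x\in\mathfrak p,$$

and their adjoints. The modes $\psi[x\zeta^n]$ anticommute among themselves and are creation operators for $n\le0$. We give $\mathfrak p[\zeta,\zeta^{-1}]$ the scalar product in which unit root vectors times powers of $\zeta$ are orthonormal.

The fermion bilinears contain the current algebra $\mathfrak A$ of $\mathfrak k$, whose Sugawara operator is the fermionic $L_0$ [10]:

$$hL_0=\tfrac12(H,H+2\rho_{\mathfrak k})+C,\qquad C=\sum_A J_A^\dagger J_A .\tag{2.2}$$

Here $H$ measures the weight, and $J_A$ runs over an orthonormal basis of root vectors in the positive nilpotent part of $\hat{\mathfrak k}$. The $\mathfrak A$-module $\mathcal V_\lambda$ has conformal weight $\Delta_\lambda=(\lambda,\lambda+2\rho_{\mathfrak k})/2h$. We denote its quantum dimension by $d_\lambda$ and its conjugate by $\lambda^*$.

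The branching rule is [13]

$$F=\bigoplus_{\lambda\in\mathcal E}\mathcal V_\lambda .\tag{2.3}$$

The highest weight vector $|\lambda\rangle$ is a monomial in the oscillators, with one factor for each wall separating $\lambda$ from $0$. Along an edge we thus have $|\lambda s_i\rangle=\pm\psi[x_i]|\lambda\rangle$, where $x_i\in\mathfrak p[\zeta,\zeta^{-1}]$ is the root vector of the wall crossed.

The states $\psi[x_1]\cdots\psi[x_N]|0\rangle$ with $x_k\in\mathfrak p$ span the exterior algebra $\Lambda\mathfrak p=\bigoplus_uV_u$. This sum over classical labels is multiplicity free [14]. The space $V_u$ is the lowest energy subspace of $\mathcal V_u$, and $\Delta_u=|u|/2$.

We record one property of the edges. If $\lambda\in\mathcal E$ and $\beta$ is a weight of $\mathfrak p$, then

$$\Delta_{\lambda+\beta}-\Delta_\lambda-\tfrac12\in\mathbb Z\quad\Longrightarrow\quad\lambda\to\lambda+\beta\ \text{ is an edge.}\tag{2.4}$$

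Indeed, with $\beta=-\tau\alpha$, the hypothesis reads $(\rho,\alpha)+nh=(\alpha,\alpha)/2$ for some integer $n$. The affine root with finite part $\alpha$ and degree $n$ then has a coroot of height one, so it is simple.

• *Geometric data.* The coset $u$ labels a Schubert class $\sigma_u$ of codimension $|u|$, and $q$ has degree $h$. For $\lambda=(u,p)$ we put $\sigma_\lambda=q^p\sigma_u$. This labelling by alcoves goes back to Peterson, see [15]. For cominuscule $X$ the quantum Chevalley formula [16] reads

$$\sigma_\square*\sigma_\lambda=\sum_{i:\ \epsilon_i(\lambda)=1}\kappa_i\,\sigma_{\lambda s_i}.\tag{2.5}$$

Finally we define

$$y_\lambda=\prod_{i=1}^r\Big(\frac{a_i}{\kappa_i^2}\Big)^{n_i},\qquad\text{where}\quad\sum_{i=1}^r n_i\alpha_i^\vee=\varpi-\tau^{-1}\varpi+p\,\theta^\vee .\tag{2.6}$$

Equivalently, $y_0=1$ and $y$ is multiplied by $a_i/\kappa_i^2$ along an edge of colour $i$. Writing also $q$ for the label $(0,1)$, we have $y_{(u,p)}=y_u\,y_q^{\,p}$.

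## 3. The $M$ algebra

### 3.1. Chiral constants

We rely on two general results.

(I) The modules of a WZW theory form a unitary braided tensor category [17], and so do those of $\mathfrak A$. Morphisms $f:\lambda_1\otimes\cdots\otimes\lambda_N\to\nu$ are conformal blocks. They are determined by their matrix elements between lowest energy states, and they compose as chiral vertex operators (CVO). Braiding acts by analytic continuation and preserves the norm $\|f\|^2=ff^*$. Blocks with different intermediate sectors are orthogonal, and norms multiply under composition through an irreducible sector.

(II) In such a category, an associative algebra which contains the unit once and has a non-degenerate two-point pairing is isomorphic to a Q-system, i.e. a unitary Frobenius algebra [18].

We apply (II) to the operator product of $F$. The infinite number of $U(1)$ sectors is harmless. Adjoining to $\mathfrak A$ the $U(1)$ vertex operators of charge $\pm2D$ makes the extension finite, without changing the spaces of blocks which conserve the charge.

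By (2.3), the isomorphism in (II) only rescales the summands $\mathcal V_\lambda$. This rescaling cancels from the ratios of norms computed in section 4.

Let $m_{\lambda\mu}^\nu:\lambda\otimes\mu\to\nu$ be the components of the product $m$ of this Q-system, normalised so that its unit is an isometry. We define

$$M_{\lambda\mu}{}^\nu=\sqrt{\frac{d_\nu}{d_\lambda d_\mu}}\ \|m_{\lambda\mu}^\nu\|^2\ \ge0,\qquad e_\lambda e_\mu=\sum_\nu M_{\lambda\mu}{}^\nu e_\nu .\tag{3.1}$$

The resulting algebra $\mathcal M$ is the convolution algebra of [6], with product $A\star B=m(A\otimes B)m^*$. Its basis is $e_\lambda=\Pi_\lambda/\sqrt{d_\lambda}$, where $\Pi_\lambda$ projects on $\mathcal V_\lambda$. It is associative, graded by the charge, and has unit $e_0$. It is commutative, because braiding is unitary and changes each $m_{\lambda\mu}^\nu$ into $\pm m_{\mu\lambda}^\nu$.

Frobenius reciprocity, $d_\nu\|m_{\lambda\mu}^\nu\|^2=d_\mu\|m_{\lambda^*\nu}^\mu\|^2$, becomes

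$$M_{\lambda\mu}{}^\nu=M_{\lambda^*\nu}{}^\mu .\tag{3.2}$$

Thus multiplication by $e_{\lambda^*}$ is the transpose of multiplication by $e_\lambda$.

The label $q$ corresponds to an affine map $x\mapsto\tau x-h\eta$ with $\tau\in W_{\mathfrak k}$. This map belongs to the extended affine Weyl group of $\mathfrak k$ and preserves its fundamental alcove. So $\mathcal V_q$ is a simple current, acting by $(u,p)\mapsto(u,p+1)$. By (3.2), $e_qe_{q^*}=e_0$, so multiplication by $e_q$ is orthogonal. Hence

$$e_q\,e_{(u,p)}=e_{(u,p+1)} .\tag{3.3}$$

### 3.2. Bulk fields

The charge $n$ subspace of $F$ is the product of a $U(1)$ Fock space and a level one $\widehat{sl}(D)$ module, which depends only on $n$ mod $D$. In terms of characters of $\hat{\mathfrak k}'$, the modular invariant is therefore

$$Z=\sum_{n=0}^{D-1}\Big|\sum_{|\lambda|=n}\chi_\lambda\Big|^2 .$$

Its primary fields are the pairs $(\lambda,\bar\lambda)$ with $|\lambda|=|\bar\lambda|$, modulo a simultaneous shift by the weight of $\Lambda^D\mathfrak p$. When some $Z_{ij}>1$, this labelling fixes our basis of fields. In (1.2) the third field is represented with $|\nu|=|\lambda|+|\mu|$, and the coupling vanishes if this is impossible.

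The product in the Q-system of the diagonal theory has components $(d_\lambda d_\mu/d_\nu)^{1/2}\sum_tf_t\otimes\bar f_t$, with the $f_t$ orthonormal [19]. The unitary gauge of [1,3], in which the diagonal coefficients are $\delta_{t\bar t}$, thus uses the CVO

$$\phi_t=(d_\lambda d_\mu/d_\nu)^{1/4}f_t .$$

If $m_{\lambda\mu}^\nu=\sum_t\beta_t\phi_t$, then (3.1) gives $M_{\lambda\mu}{}^\nu=\sum_t|\beta_t|^2$.

A bulk field of the level one theory is the product of a left and a conjugate right vertex operator. Each is obtained from an operator of $F$ by removing a $U(1)$ factor of norm one. Up to a phase, the OPE coefficient is then $d^{\,t\bar t}=\beta_t\,\beta'^{\,*}_{\bar t}$, where $\beta'$ refers to $(\bar\lambda,\bar\mu,\bar\nu)$. Summing its squared modulus over $t,\bar t$ gives the first equality in (1.2).

## 4. Fermionic conformal blocks

### 4.1. A consequence of unitarity

A block $f:\square^{\otimes N}\otimes\lambda\to\nu$ is a linear combination of functions

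$$f(x_1\otimes\cdots\otimes x_N)=\langle\nu|\phi_1(x_1,z_1)\cdots\phi_N(x_N,z_N)|\lambda\rangle,\qquad x_k\in\mathfrak p .$$

We extend it to arguments in $\mathfrak p[\zeta,\zeta^{-1}]$ by $\phi(x\zeta^n,z)=z^n\phi(x,z)$. The braid group of $N$ points in $\mathbb C^\times$ acts unitarily on these blocks.

Call $f$ *fermionic* if it transforms by the sign character, i.e. if it is single valued and antisymmetric in the pairs $(x_k,z_k)$. The correlator $\xi$ of $N$ fields $\psi$ is fermionic.

A fermionic block has no singularity at $z_k=z_l$. Indeed the exponents there are at least $\Delta_\mu-1$, with $\mu\subset\mathfrak p\otimes\mathfrak p$, and $\Delta_\mu>0$ because $\mu$ has non-zero charge. Being integers, the exponents are non-negative.

Now suppose that

(a) every fermionic block is a multiple of $\xi$;

(b) there is an antisymmetric tensor $\omega\in\mathfrak p[\zeta,\zeta^{-1}]^{\otimes N}$ such that $f(\omega)$ is independent of the $z_k$ for *every* block $f$, and $\xi(\omega)\ne0$.

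*Then each term $\xi'$ of an orthogonal decomposition of $\xi$ satisfies*

$$\frac{\|\xi'\|^2}{\|\xi\|^2}=\frac{\xi'(\omega)}{\xi(\omega)} .\tag{4.1}$$

To see this, note that analytic continuation does not change a constant. The linear form $f\mapsto f(\omega)$ therefore transforms by the sign character. By unitarity, the vector which represents this form is fermionic, hence proportional to $\xi$. Since $\langle\xi,\xi'\rangle=\|\xi'\|^2$, we obtain (4.1).

The right side of (4.1) can be computed in the Fock space. We shall do so in two situations.

### 4.2. Classical labels

Take $\lambda=0$ and a classical $\nu=w$ with $|w|=N$. Write $\xi_w$ for the fermion correlator, which is the non-zero constant $\langle w|x_1\wedge\cdots\wedge x_N\rangle$.

A fermionic block is now entire and homogeneous of degree $\Delta_w-N/2=0$, so it is constant. It is then given by a $\mathfrak k$-intertwiner $\Lambda^N\mathfrak p\to V_w$, which is unique up to a factor. This proves (a).

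Regard $\Lambda^N\mathfrak p$ as the subspace of antisymmetric tensors in $\mathfrak p^{\otimes N}$, and let $\omega$ be a unit highest weight vector of $V_w$. The Casimir tensor $\Omega$ of $\mathfrak k$ acts on $V_u\subset\Lambda^2\mathfrak p$ by $h(\Delta_u-1)=0$, so $\Omega_{kl}\,\omega=0$ for all $k\ne l$. The Knizhnik–Zamolodchikov equations give

$$h\,\partial_kf(\omega)=\sum_{l\ne k}\frac{f(\Omega_{kl}\,\omega)}{z_k-z_l}=0 ,$$

which proves (b).

Split the fermions into two groups, of sizes $a$ and $N-a$, and decompose $\xi_w$ according to the sector of each group. This decomposition is orthogonal. The term with classical sectors $u,v$ is

$$\xi'=\langle w|\,Y\Big(\Pi_u\,\psi(x_1,z_1-z)\cdots\psi(x_a,z_a-z)|0\rangle,\,z\Big)\ \Pi_v\,\psi(x_{a+1},z_{a+1})\cdots\psi(x_N,z_N)|0\rangle ,$$

where $Y$ is the vertex operator map of $F$. As a morphism it is $m_{uv}^w(\xi_u\otimes\xi_v)$.

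This expression is a power series in the $z_k-z$ for $k\le a$ and the $z_k$ for $k>a$. Its constant term is $\langle w|\,\pi_u(x_1\wedge\cdots\wedge x_a)\wedge\pi_v(x_{a+1}\wedge\cdots\wedge x_N)\rangle$, where $\pi_u$ is the orthogonal projector on $V_u\subset\mathfrak p^{\otimes|u|}$. Since $\xi'(\omega)$ is constant, (4.1) yields

$$\frac{\|m_{uv}^w\|^2\,\|\xi_u\|^2\,\|\xi_v\|^2}{\|\xi_w\|^2}=\langle\omega,(\pi_u\otimes\pi_v)\,\omega\rangle=:b_{uv}^w .\tag{4.2}$$

By Schur's lemma, $\mathrm{Alt}\,(\pi_u\otimes\pi_v)\,\mathrm{Alt}=\sum_wb_{uv}^w\pi_w$, where $\mathrm{Alt}$ is the antisymmetriser. Up to a normalisation in each degree, this is the exterior product of invariant forms on $X$, that is, the product of

$$H^*(X)=\bigoplus_N\mathrm{End}_{\mathfrak k}(\Lambda^N\mathfrak p).$$

Kostant's theorem [14] states that $\pi_u$ represents a non-zero multiple of the Schubert class $\sigma_u$. Hence $b_{uv}^w=c_{uv}{}^w\,k_uk_v/k_w$ with all $k_u\ne0$. Taking moduli, we may assume $k_u>0$.

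Combining this with (4.2) and (3.1), and putting $g_u=\sqrt{d_u}\,\|\xi_u\|^2/k_u>0$, we find

$$M_{uv}{}^w=\frac{g_w}{g_u\,g_v}\;c_{uv}{}^w\qquad\text{for all classical }u,v,w.\tag{4.3}$$

### 4.3. Squares

Let two edges, of colours $i\ne j$, leave an arbitrary $\lambda\in\mathcal E$. Then $\alpha_i\perp\alpha_j$, since otherwise $\tau(\alpha_i+\alpha_j)$ would be a root of degree 2. The two edges therefore span a square ending at $\nu=\lambda s_is_j$. The only common neighbours of two opposite corners are the other two corners, because $s_is_j$ has just two reduced expressions.

We claim that

$$M_{\square\lambda}{}^{\lambda s_i}\,M_{\square,\lambda s_i}{}^{\nu}=M_{\square\lambda}{}^{\lambda s_j}\,M_{\square,\lambda s_j}{}^{\nu} .\tag{4.4}$$

Take $N=2$. Let $x_i,x_j$ be the root vectors of the two walls, fix $|\nu\rangle=\psi[x_i]\psi[x_j]|\lambda\rangle$, and put

$$\omega=x_i\otimes x_j-x_j\otimes x_i .$$

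By (2.4), a block with trivial monodromy around $z_2=0$ involves only the intermediate sectors $\lambda s_i$ and $\lambda s_j$. Write accordingly $\xi=\xi_i+\xi_j$. The constant terms of the expansions in $|z_1|>|z_2|$ are matrix elements of modes. They are

$$0\ \text{ for }\ \xi_i(x_i\otimes x_j),\qquad-1\ \text{ for }\ \xi_i(x_j\otimes x_i),\tag{4.5}$$

and likewise $1$ and $0$ for $\xi_j$.

The weights of $\mathfrak p$ have multiplicity one, so each intermediate sector contributes at most one block. The fermionic blocks thus lie in the span of $\xi_i$ and $\xi_j$. A fermionic block is holomorphic on $(\mathbb C^\times)^2$, so its Laurent coefficients are antisymmetric. By (4.5), $\xi_i$ is not fermionic. This proves (a).

To prove (b), let $R=\sum_AJ_A^\dagger\otimes J_A$ act on $\mathfrak p[\zeta,\zeta^{-1}]^{\otimes2}$, with values in formal series. Insert the operator $C$ of (2.2) between two CVO, and commute $J_A$ to the right and $J_A^\dagger$ to the left. This gives

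$$\langle\nu|\phi_1(x,z_1)\,C\,\phi_2(x',z_2)|\lambda\rangle=-f\big(R(x\otimes x')\big).\tag{4.6}$$

For $k=i,j$, the vector $\phi_2(x_k,z_2)|\lambda\rangle$ has weight $\lambda s_k$. On it $C$ acts as $h(L_0-\Delta_{\lambda s_k})$. This equals $hz_2\partial_2$, because $x_k$ has degree $\Delta_\lambda+\frac12-\Delta_{\lambda s_k}$ in $\zeta$. Hence

$$hz_2\partial_2f(\omega)=-f(R\omega).$$

The function $f(\omega)$ is homogeneous of degree zero, so it remains to show that $R\omega=0$.

Since $|\lambda\rangle$ and $|\nu\rangle$ are monomials, we have $\langle\nu|\psi[x]\psi[x']|\lambda\rangle=\langle\omega,x\otimes x'\rangle$ for all modes $x,x'$. For a basis mode $x'$, the operator $C$ multiplies $\psi[x']|\lambda\rangle$ by a scalar. This scalar is zero for $x'=x_i,x_j$, and for every other basis mode the matrix element vanishes. Therefore $\langle\nu|\psi[x]\,C\,\psi[x']|\lambda\rangle=0$ in all cases.

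The commutation used in (4.6) now gives $\langle\omega,R(x\otimes x')\rangle=0$ for all $x,x'$, i.e. $R^\dagger\omega=0$. But $R^\dagger$ is $R$ with its two factors exchanged, and $\omega$ is antisymmetric. So $R\omega=0$, and every $f(\omega)$ is constant.

By (4.5), $\xi_i(\omega)=\xi_j(\omega)=1$. Thus (b) holds, and (4.1) gives $\|\xi_i\|=\|\xi_j\|$. The two sides of (4.4) are $\|\xi_i\|^2$ and $\|\xi_j\|^2$ multiplied by the common factor $d_\square^{-1}\sqrt{d_\nu/d_\lambda}$. This proves the claim.

## 5. The fundamental $M$ matrix

Let $E$ be the matrix of multiplication by $e_\square$. We shall show that

$$e_\square\,e_\lambda=\sum_{i:\ \epsilon_i(\lambda)=1}\sqrt{a_i}\;e_{\lambda s_i}.\tag{5.1}$$

These are the coefficients which make Kostant's cyclic element normal. For the relation of that element to quantum cohomology, see [20].

By (2.4), $E$ is supported on the edges. It is positive on each of them, since $\langle\lambda s_i|\psi[x_i]|\lambda\rangle\ne0$. By (3.2) and commutativity, $E\,{}^t\!E={}^t\!E\,E$.

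Consider a square. Let $E_i,E_j$ be the entries on the edges leaving $\lambda$, and $E_i',E_j'$ those on the edges entering $\nu$, indexed by colour. The entry of $E\,{}^t\!E={}^t\!E\,E$ between $\lambda s_i$ and $\lambda s_j$, and equation (4.4), read

$$E_iE_j=E_i'E_j',\qquad E_iE_j'=E_jE_i' .$$

Hence $E_i=E_i'$ and $E_j=E_j'$. Any two edges with orthogonal colours at a common vertex belong to a square, whatever their orientations. So the entry on an edge is unchanged by parallel transport along an edge of orthogonal colour.

By (3.3), the ratio $E_i^2/a_i$ takes only finitely many values on the graph. Let $\delta_i(\lambda)\ge0$ be the amount by which it falls short of its maximum on the edge of colour $i$ at $\lambda$. The diagonal entries of $E\,{}^t\!E={}^t\!E\,E$, together with (2.1), give

$$\sum_ia_i\,\epsilon_i(\lambda)\,\delta_i(\lambda)=0 .\tag{5.2}$$

Subtract these equations at the two ends of an edge $\lambda\to\lambda'$ of colour $i$. The orthogonal colours cancel, leaving

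$$2a_i\,\delta_i(\lambda)=\sum_{j\sim i}a_j\big(\epsilon_j(\lambda')\,\delta_j(\lambda')-\epsilon_j(\lambda)\,\delta_j(\lambda)\big),\tag{5.3}$$

where $j\sim i$ means adjacency in the affine Dynkin diagram. For such $j$,

$$\epsilon_j(\lambda')=\epsilon_j(\lambda)-(\alpha_j,\alpha_i^\vee)>\epsilon_j(\lambda).$$

So $\epsilon_j(\lambda)\le0\le\epsilon_j(\lambda')$, and the two are not both zero. In particular every term on the right of (5.3) is non-negative.

Call an edge *maximal* if $\delta=0$ on it. We have obtained two facts. Every edge of adjacent colour which touches a maximal edge is maximal. Moreover, each adjacent colour does occur at one end of that edge.

Suppose that a maximal edge meets a non-maximal edge, of colour $j$, at a vertex $\lambda$. Then all maximal edges at $\lambda$ have colours orthogonal to $j$. By parallel transport, their other ends also carry a non-maximal edge of colour $j$. By induction, the whole connected component of maximal edges through $\lambda$ has colours orthogonal to $j$. But its set of colours is closed under adjacency, so it contains $j$. This is a contradiction.

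Since the graph is connected, all edges are maximal. The edge $0\to\square$ has Kac label 1 and entry $M_{\square0}{}^\square=1$. The maximum is therefore 1, and (5.1) follows.

## 6. Relation to quantum cohomology

### 6.1. The remaining structure constants

Put $\hat\sigma_\lambda=\sqrt{y_\lambda}\,e_\lambda$. The second equality in (1.2) says that $\hat\sigma_\lambda\mapsto\sigma_\lambda$ is an isomorphism of $\mathcal M$ with $QH^*(X)[q^{-1}]$. We use this map to identify the two spaces, and compare their products.

By (3.3), multiplication by $q$ is the same for both products. By (5.1), (2.5) and (2.6), so is multiplication by $\sigma_\square$.

A product of classical elements in $\mathcal M$ contains no negative power of $q$. Indeed $e_u$ occurs in $e_\square^{|u|}$ and all $M$ are non-negative, so every term of $e_ue_v$ occurs in $e_\square^{|u|}e_v$. No edge lowers $p$. Both products are thus defined on $H^*(X)[q]$.

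They agree modulo $q$. In (4.3) we may replace $g_u$ by $g_u\,g_\square^{-|u|}$, and so assume $g_\square=1$. Comparison with (5.1) and (2.5) then gives $g_{us_i}/g_u=\sqrt{a_i}/\kappa_i$ on the edges between classical labels. Hence $g_u=\sqrt{y_u}$, as required.

Now let $u$ be classical with $|u|<h$. The difference between the two operators of multiplication by $\sigma_u$ has the form

$$\sum_{p\ge1}q^pB_p,\qquad B_p\in\mathrm{End}\,H^*(X)\ \text{ of degree }\ |u|-ph<0 .$$

This difference commutes with multiplication by $\sigma_\square$. If it were non-zero, its first non-zero coefficient $B_p$ would commute with the classical cup product by the ample class $\sigma_\square$.

By the hard Lefschetz theorem, this cup product is the raising operator of an $sl(2)$ action on $H^*(X)$. Then $B_p$ would be a highest weight vector of negative weight in the finite dimensional module $\mathrm{End}\,H^*(X)$, which is impossible. So the two operators coincide.

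By Borel's presentation, $H^*(X)$ is generated by the basic invariants of $W_{\mathfrak k}$. Their degrees are all less than $h$:

| $X$ | $Gr(a,a+b)$ | quadric | $LG(n,2n)$ | $OG(n,2n)$ | Cayley | Freudenthal |
|---|---|---|---|---|---|---|
| largest degree | $\max(a,b)$ | $\le D-1$ | $n$ | $n$ | $8$ | $12$ |
| $h$ | $a+b$ | $D$ | $n+1$ | $2n-2$ | $12$ | $18$ |

By induction on the degree, $q$ and the $\sigma_u$ with $|u|<h$ generate $H^*(X)[q]$ for either product. The two algebras of multiplication operators are therefore equal. Such an operator is determined by its value on $1$, so the products coincide. This completes the proof of (1.2).

### 6.2. Consequences

*Selection rules and rationality.* A bulk coupling is non-zero exactly when both Gromov–Witten invariants in (1.2) are non-zero. Moreover $|d_{IJ}{}^K|^4$ is always rational. This extends to all the theories considered here a property observed for $\widehat{sl}(2)$ in [2].

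*Ocneanu graphs.* Suppose that all $Z_{ij}\le1$, so that (1.1) involves the whole $\widetilde M$ algebra. The vertices $x$ of the Ocneanu graph are then the characters $I\mapsto\Psi_x^I/\Psi_x^1$ of this algebra [1].

The weight of $\Lambda^D\mathfrak p$ labels the class $\sigma_{\rm pt}$ of a point. The quotient $\mathcal M/(e_{\rm pt}-1)$ is $\mathbb Z_D$-graded, and it is semisimple by (3.2). Its spectrum $\Sigma$ is the set of points of $\mathrm{Spec}\,QH^*(X)$ at which $\sigma_{\rm pt}=\sqrt{y_{\rm pt}}$.

By (1.2), the $\widetilde M$ algebra is the part of the tensor square of this quotient in which the two charges are equal. The vertices are therefore the orbits $x=[a,b]$ of the antidiagonal action of $\mathbb Z_D$ on $\Sigma\times\Sigma$, and

$$\frac{\Psi_x^{(\lambda,\bar\lambda)}}{\Psi_x^1}=\frac{\sigma_\lambda(a)\,\sigma_{\bar\lambda}(b)}{\sqrt{y_\lambda\,y_{\bar\lambda}}}\,.\tag{6.1}$$

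Unitarity of $\Psi$ fixes $\Psi_x^1>0$. The graph and the twisted torus partition functions then follow from the spectral formulae in section 7 of [1].

*Strange duality.* By (3.2) and commutativity, $e_\lambda\mapsto e_{\lambda^*}$ is an automorphism of $\mathcal M$, and $M_{\square\lambda}{}^\nu=M_{\square\nu^*}{}^{\lambda^*}$. Conjugation thus reverses the edges and, by (5.1), preserves their Kac labels. Being an isometry, it also preserves the $\kappa_i$. Hence $y_{\lambda^*}=1/y_\lambda$, and

$$\sigma_\lambda\longmapsto y_\lambda\,\sigma_{\lambda^*}\tag{6.2}$$

is a ring involution of $QH^*(X)[q^{-1}]$. This is the cominuscule case of Theorem 1.1 of [12], with the same coefficients. That theorem was not used above, so the agreement is an independent test of (2.6).

## 7. Conclusions and perspectives

For the irreducible conformal embeddings into $\widehat{sl}(D)_1$, the numbers in (1.1) are now given by Schubert calculus, and no cells or fusing matrices are needed to find them. Conversely, the quantum cohomology of every cominuscule variety is realised, in its rescaled Schubert basis, by a free fermion operator algebra.

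Like (1.1), our result concerns moduli. It does not give the phases of the OPE coefficients in a prescribed basis of CVO. Nor does it cover the embeddings into other level one algebras, such as $\widehat{sl}(n)_n\subset\widehat{so}(n^2-1)_1$. There the matrix $E$ is symmetric, so its normality gives no constraint, and section 5 would need a replacement.

## Appendix A. The exceptional theories

We make (1.2) explicit, and test it against the linear system of [3], which here reads

$$\sum_\nu M_{\lambda\mu}{}^\nu\sqrt{d_\nu}=\sqrt{d_\lambda d_\mu}\,.\tag{A.1}$$

For the two series, all the integers $c$ are given by the quantum Pieri and Giambelli rules of Kresch and Tamvakis, or by Cheong's closed formulae [21].

**The case of $\widehat{sl}(n)_{n+2}$**

Here $\mathfrak p=S^2\mathbb C^n$ and $h=n+1$. A classical label is a strict partition $u$ with $l(u)$ parts, all at most $n$. The Young diagram of $V_u$ has Frobenius symbol $(u_1,\dots,u_l\,|\,u_1-1,\dots,u_l-1)$. The label $q$ is the simple current $(n+2)\Lambda_1$. Formula (2.6) gives $y_\lambda=2^{\,l(u)+2p-|\lambda|}$, so

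$$M_{uv}{}^{(w,p)}=2^{\,p+\frac12(l(w)-l(u)-l(v))}\;c_{uv}{}^{(w,p)} .\tag{A.2}$$

For $n=2$, the relation $\sigma_1^2=2\sigma_2$ gives the value $\sqrt2$ of the $D_4$ theory [2].

For $n=4$, the relation $\sigma_2*\sigma_3=2\sigma_{41}+\sigma_{32}+q$ gives $e_2e_3=2e_{41}+e_{32}+e_q$. With $\varphi$ the golden ratio, the quantum dimensions are $d_2=d_3=2\varphi^4$ and $d_{41}=d_{32}=\varphi^6$. Equation (A.1) becomes the identity $2\varphi^4=3\varphi^3+1$.

**The case of $\widehat{sl}(n)_{n-2}$**

Here $\mathfrak p=\Lambda^2\mathbb C^n$, $n\ge4$ and $h=2n-2$. The strict partitions have parts at most $n-1$, and the Frobenius symbol is $(u_1-1,\dots,u_l-1\,|\,u_1,\dots,u_l)$. The label $q$ is the simple current $(n-2)\Lambda_2$. With $l'(u)=l(u)+\delta_{u_1,n-1}$ we have $y_\lambda=2^{\,|\lambda|-l'(u)-4p}$, so

$$M_{uv}{}^{(w,p)}=2^{\,-2p+\frac12(l'(u)+l'(v)-l'(w))}\;c_{uv}{}^{(w,p)} .\tag{A.3}$$

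**The cases of $\widehat{so}(10)_4$ and $(\widehat E_6)_6$**

Here $\mathfrak g=E_6$ or $E_7$, and $y_u$ is the product of the Kac labels along any oriented path from $0$ to $u$. For $\widehat{so}(10)_4$ the first three edges have labels $1,2,3$. Naming representations by their dimensions, we get

$$e_{16}\,e_{16}=\sqrt2\,e_{120},\qquad e_{16}\,e_{120}=\sqrt3\,e_{560}.$$

The quantum dimensions $d_{16}=3+\sqrt3$, $d_{120}=6+3\sqrt3$ and $d_{560}=9+5\sqrt3$ satisfy (A.1) in both cases.
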